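\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\no}{\noindent}

\begin{document}
\title{Holomorphic classification of the escaping sets of H\'{e}non maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two polynomial automorphisms of $\C^2$ of positive entropy have biholomorphic escaping sets if and only if they have polynomially conjugate positive iterates. Every holomorphic map with finite fibers between the escaping sets is such a conjugacy composed with a canonical flow. The same holds for maps defined on a single level set of the Green's function.
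\end{abstract}

\maketitle

\section{Introduction}
A polynomial in one variable with connected Julia set cannot be recognized from the complex structure of its basin of infinity, since that basin is always a punctured disc. For polynomial automorphisms of $\C^2$ the situation is very different. By Friedland--Milnor \cite{FM}, any such automorphism of positive entropy is polynomially conjugate to a map
\begin{equation}\label{henon}
H=H_{m-1}\circ\cdots\circ H_0,\qquad H_n(x,y)=(y,\,p_n(y)-\delta_n x),
\end{equation}
where $\delta_n\neq 0$ and $p_n$ is a polynomial of degree $d_n\geq 2$ which is monic and centered (the coefficient of $y^{d_n-1}$ is zero). We call $H$ a {\it generalized H\'enon map}, and a {\it H\'enon map} if $m=1$. Its degree is $d=d_0\cdots d_{m-1}$. We extend $H_n,p_n,\delta_n,d_n$ to all $n\in\Z$ with period $m$. Throughout, $F$ is a second generalized H\'enon map, of any degree and with any number of factors. The objects attached to it are marked with the letter $F$.

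The {\it escaping set} $I_H^+$ consists of the points whose forward orbits tend to infinity, and its complement is the {\it non-escaping set} $K_H^+$. The Green's function
\[
G_H^+=\lim_{n\to\infty}d^{-n}\log^+\|H^n\|
\]
vanishes on $K_H^+$ and is positive and pluriharmonic on $I_H^+$. The holomorphic vector field
\begin{equation}\label{field}
2\left(\frac{\partial G_H^+}{\partial y}\frac{\partial}{\partial x}-\frac{\partial G_H^+}{\partial x}\frac{\partial}{\partial y}\right)
\end{equation}
is complete on $I_H^+$ (see Section 2). We denote its flow by $\tau_a$, $a\in\C$, and call its orbits the {\it leaves}. Each leaf is a copy of $\C$ which is dense in a level set of $G_H^+$.

This article is about the following question. {\it Exactly when are $I_H^+$ and $I_F^+$ biholomorphic, and what are the biholomorphisms?}

Earlier work on it rests on an explicit covering of $I_H^+$ due to Hubbard--Oberste-Vorth \cite{HO}, which Bousch \cite{Bousch} used to compute $\Aut(I_H^+)$ in the quadratic case. Bonnot--Radu--Tanase \cite{BRT} showed that a quadratic H\'enon map is determined by its escaping set, and that this fails in higher degree. Pal \cite{Pal} proved that two H\'enon maps of the same degree with biholomorphic escaping sets satisfy $F=A_1\circ H\circ A_2$ with $A_1,A_2$ affine, and asked about the converse. Bera--Verma \cite{BV} extended the covering to generalized H\'enon maps and determined the automorphisms of $\C^2$ which preserve $I_H^+$. For a H\'enon map, Mahima--Pal \cite{MP} computed the group of automorphisms of $I_H^+$ acting trivially on the fundamental group, and gave upper and lower bounds for the full group. In a related direction, $H$ and $F$ are known to be polynomially conjugate if they are holomorphically conjugate on $\C^2$ (Cantat--Dujardin \cite{CD}), or if the Kato surfaces compactifying $I_H^+/H$ and $I_F^+/F$ are biholomorphic (Bacher \cite{Bacher}). In these two results the action of the maps is part of the data.

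We answer the question for all generalized H\'enon maps. Let $\mathcal P(H,F)$ be the set of polynomial automorphisms $P$ of $\C^2$ such that $P\circ H^k=F^l\circ P$ for some $k,l\geq1$. Each such $P$ maps $I_H^+$ onto $I_F^+$.

\begin{thm}\label{main}
For generalized H\'enon maps $H$ and $F$ the following are equivalent.
\begin{enumerate}
\item[(i)] $I_H^+$ and $I_F^+$ are biholomorphic.
\item[(ii)] There is a holomorphic map $I_H^+\to I_F^+$ with finite fibers.
\item[(iii)] $H^k$ and $F^l$ are polynomially conjugate for some $k,l\geq 1$.
\item[(iv)] There are $s\in\Z$ and a periodic sequence $(\alpha_n)_{n\in\Z}$ of roots of unity such that, for all $n$,
\begin{equation}\label{relation}
p^F_{n+s}(\alpha_ny)=\alpha_{n+1}\,p_n(y),\qquad \alpha_{n-1}\,\delta^F_{n+s}=\alpha_{n+1}\,\delta_n .
\end{equation}
\end{enumerate}
Moreover, every map as in {\rm(ii)} equals $P\circ\tau_a$ for a unique pair $(P,a)\in\mathcal P(H,F)\times\C$. In particular, a holomorphic map $I_H^+\to I_F^+$ which is injective or proper is a biholomorphism.
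\end{thm}

Conditions (i)--(iii) are invariant under polynomial conjugation, so they are equivalent for any two polynomial automorphisms of positive entropy. For H\'enon maps the criterion takes the following form. It says which of the pairs allowed by Pal's theorem really have biholomorphic escaping sets (see Remark \ref{compare}).

\begin{thm}\label{single}
Let $H(x,y)=(y,p_H(y)-\delta_Hx)$ and $F(x,y)=(y,p_F(y)-\delta_Fx)$ be H\'enon maps, with $p_H,p_F$ monic and centered. Then $I_H^+$ and $I_F^+$ are biholomorphic if and only if $H$ and $F$ have the same degree $d$ and there is $\alpha\in\C$ with $\alpha^{(d-1)(d^2-1)}=1$ and
\[
\delta_F=\alpha^{d^2-1}\delta_H,\qquad p_F(\alpha y)=\alpha^dp_H(y),\qquad p_H(\alpha^{d-1}y)=\alpha^{d(d-1)}p_H(y).
\]
For such $\alpha$, the linear map $L^{\alpha}(x,y)=(\alpha x,\alpha^dy)$ conjugates $H^{2d-2}$ to $F^{2d-2}$. The biholomorphisms $I_H^+\to I_F^+$ are exactly the maps $F^j\circ L^\alpha\circ\tau_a$, with $\alpha$ as above, $j\in\Z$ and $a\in\C$.
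\end{thm}

Taking $F=H$ gives the full automorphism group. In the case of a H\'enon map, the subgroup $\C\rtimes\Z/e\Z$ below is the one found in \cite{MP}.

\begin{cor}\label{aut}
We have $\Aut(I_H^+)\cong\C\rtimes\mathcal P(H,H)$. If $H$ is a H\'enon map with $p_H(y)=y^d+\sum_{k=2}^da_{d-k}y^{d-k}$, then $\Aut(I_H^+)\cong\C\rtimes(\Z/e\Z\rtimes\Z)$, where $e$ is the greatest common divisor of $d^2-1$ and the indices $k$ with $a_{d-k}\neq0$.
\end{cor}

Theorem \ref{main} follows from a stronger statement, in which only one real hypersurface of $I_H^+$ is given.

\begin{thm}\label{level}
Let $c>0$ and let $f:\{G_H^+=c\}\to I_F^+$ be continuous and holomorphic along the leaves. If the restriction of $f$ to some leaf has finite fibers, then $f=P\circ\tau_a$ for a unique pair $(P,a)\in\mathcal P(H,F)\times\C$.
\end{thm}

Call a holomorphic map {\it nondegenerate} if its Jacobian determinant is not identically zero. The hypothesis on the fibers cannot be weakened to nondegeneracy: nondegenerate maps $I_H^+\to I_F^+$ exist as soon as every prime factor of $\deg H$ divides $\deg F$ (Proposition \ref{flexible}). It can be so weakened for maps which are also defined on $K_H^+$. For $0<c\leq\infty$ put $\Omega_{H,c}=\{G_H^+<c\}$. For finite $c$ these domains are the Short $\C^2$'s of Forn\ae ss \cite{Fornaess}.

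\begin{thm}\label{short}
Let $0<c\leq\infty$ and let $f:\Omega_{H,c}\to\C^2$ be a nondegenerate holomorphic map. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ maps $\{c_1<G_H^+<c\}$ into $I_F^+$ for some $c_1\in[0,c)$;
\item[(b)] the image of $f$ lies in $\Omega_{F,c'}$ for some $c'<\infty$, and does not lie in $K_F^+$.
\end{enumerate}
Then $f$ is the restriction of an element of $\mathcal P(H,F)$. In particular, this holds for every proper holomorphic map between two of these Short $\C^2$'s, and for every nondegenerate entire map sending $I_H^+$ into $I_F^+$.
\end{thm}

Automorphisms of $\Omega_{H,c}$ were treated in \cite{BPV} and \cite{BV}, and biholomorphisms $\Omega_{H,c}\to\Omega_{F,c'}$ for maps of equal degree in \cite[Section 5]{BV}. Theorem \ref{short} assumes neither injectivity nor properness.

\section{Preliminaries}
\no
In this section we construct the universal covering of $I_H^+$. The construction is that of Hubbard--Oberste-Vorth \cite{HO}, in the form given in \cite[Section 7.3]{MNTU} and, for compositions, in \cite{BV}. We give the details because we need to carry it out one factor at a time, with estimates.

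\medskip
\no
{\it Notation}: Define $H^{[n]}$ for $n\in\Z$ by $H^{[0]}=\mathrm{Id}$ and $H^{[n+1]}=H_n\circ H^{[n]}$. Then $H^{[n+km]}=H^{[n]}\circ H^k$, and $H^{[n]}=(x_{n-1},x_n)$ for a sequence of polynomials $x_n$ on $\C^2$. For $n\geq0$ put
\[
D_n=\prod_{j=0}^{n-1}d_j,\qquad A_n=\prod_{j=0}^{n-1}\frac{\delta_j}{d_j},\qquad
\Lambda=\bigcup_{n\geq0}D_n^{-1}\Z=\Z[1/d].
\]
Let $\HH=\{w\in\C:\re w>0\}$ and $V=\{(x,y):|y|>\max(|x|,R)\}$, with $R$ large. We use the standard facts (\cite{BS}, \cite{HO}) that $I_H^+=\bigcup_{k\geq 0}H^{-k}(V)$, and that $G_H^+$ is continuous and plurisubharmonic on $\C^2$, with at most logarithmic growth.

\medskip
\no
{\it B\"ottcher functions}: In the estimates leading to (\ref{Psi}), the constants are independent of $n$ and of large $R$. On $V$,
\[
\frac{p_n(y)-\delta_nx}{y^{d_n}}=e^{\varepsilon_n(x,y)},\qquad \varepsilon_n=O\left(\frac{1+|x|}{|y|^2}\right).
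\]
So the second coordinate of $H_n(x,y)$ has modulus at least $|y|^2/2$, and $H_n(V)\subset V$. Put
\[
\phi_n=y\exp\left(\frac{\varepsilon_n}{d_n}+\frac{\varepsilon_{n+1}\circ H_n}{d_nd_{n+1}}+\frac{\varepsilon_{n+2}\circ H_{n+1}\circ H_n}{d_nd_{n+1}d_{n+2}}+\cdots\right).
\]
All numerators after the first are $O(|y|^{-3})$. Hence, on $V$,
\[
\phi_{n+1}\circ H_n=\phi_n^{d_n},\qquad \phi_n=y+O\left(\frac{1+|x|}{|y|}\right),\qquad G_H^+=\log|\phi_0|.
\]
In particular $\phi_n-y$ is bounded. By Rouch\'e's theorem, for $|\zeta|>2\max(|x|,R)$ there is exactly one $y=Y_n(x,\zeta)$ with $(x,y)\in V$ and $\phi_n(x,y)=\zeta$, and $Y_n$ is holomorphic. On $W=\{(x,\zeta):|\zeta|>3\max(|x|,R)\}$ we get, using the Cauchy estimates for the derivative,
\begin{equation}\label{Y}
Y_n=\zeta+O\left(\frac{1+|x|}{|\zeta|}\right),\qquad
\partial_\zeta Y_n=1+O\left(\frac{1+|x|}{|\zeta|^2}\right).
\end{equation}
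Let $U_n=\{(x,y)\in V:(x,\phi_n(x,y))\in W\}$. Fix $R$ so large that $|\partial_\zeta Y_n-1|\leq1/2$ on $W$ and $H_n(V)\subset U_{n+1}$.

\medskip
\no
{\it The second coordinate}: On $W$ let $\Psi_n(x,\zeta)=\zeta\int_0^x\partial_\zeta Y_n(\xi,\zeta)\,d\xi$. Then
\begin{equation}\label{Psi}
|\Psi_n-x\zeta|\leq\frac{|x\zeta|}{2},\qquad \Psi_n=x\zeta+O\left(\frac{(1+|x|)^2}{|\zeta|}\right).
\end{equation}
On the disc $|x|<|\zeta|/3$ the function $\Psi_n(\cdot,\zeta)$ is injective, because $\re\partial_\zeta Y_n>0$. By Rouch\'e's theorem its image contains the disc of radius $|\zeta|^2/6$ about $0$.

The function $\psi_n=\Psi_n(x,\phi_n)$ on $U_n$ satisfies $d\psi_n\wedge d\phi_n/\phi_n=dx\wedge dy$. Since $H_n$ has Jacobian determinant $\delta_n$, it follows that $d\bigl(\psi_{n+1}\circ H_n-(\delta_n/d_n)\psi_n\bigr)\wedge d\phi_n=0$. The fibers of $\phi_n$ in $U_n$ are discs, so
\[
\psi_{n+1}\circ H_n=\frac{\delta_n}{d_n}\psi_n+\tilde Q_n(\phi_n)
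\]
with $\tilde Q_n$ holomorphic for $|\zeta|>3R$. Setting $x=0$ and using (\ref{Psi}), we find
\begin{equation}\label{Qtilde}
\tilde Q_n(\zeta)=\Psi_{n+1}\bigl(Y_n(0,\zeta),\zeta^{d_n}\bigr)=\zeta^{d_n}Y_n(0,\zeta)+O(1).
\end{equation}
Let $Q_n$ be the polynomial part of the Laurent series of $\tilde Q_n$. By (\ref{Y}),
\begin{equation}\label{Q}
Q_n(\zeta)=\sum_{k=0}^{d_n+1}q_{n,k}\,\zeta^k,\qquad q_{n,d_n+1}=1,\qquad q_{n,d_n}=0.
\end{equation}
Note that $Q_{n+m}=Q_n$. The next lemma is a form of the passage from $Q$ to $p$ in \cite{Pal}.

\begin{lem}\label{Qtop}
Let $d_n=d^F_j$ and $\alpha\neq0$. If $Q^F_j(\alpha\zeta)-\alpha^{d_n+1}Q_n(\zeta)$ is constant, then $p^F_j(\alpha y)=\alpha^{d_n}p_n(y)$.
\end{lem}
\begin{proof}
We have $p_n(Y_n(0,\zeta))=Y_{n+1}(Y_n(0,\zeta),\zeta^{d_n})=\zeta^{d_n}+O(1/|\zeta|)$. Together with (\ref{Qtilde}) this shows that $p_n(y)=\zeta^{d_n}+O(1/|\zeta|)$ whenever $y=\zeta^{-d_n}(Q_n(\zeta)+O(1))$. Take $y=\zeta^{-d_n}Q_n(\zeta)$. The same statement for $F$, at the point $\alpha\zeta$, gives $p_j^F(\alpha y)=(\alpha\zeta)^{d_n}+O(1/|\zeta|)$. So the polynomial $p^F_j(\alpha y)-\alpha^{d_n}p_n(y)$ tends to $0$ at infinity.
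\end{proof}

The series $\theta_n(\zeta)=\sum_{j\geq n}(A_n/A_{j+1})\,(\tilde Q_j-Q_j)(\zeta^{D_j/D_n})$ converges for $|\zeta|>3R$. Its sum is periodic in $n$, is $O(1/|\zeta|)$ at infinity, and satisfies $(\delta_n/d_n)\theta_n(\zeta)=(\tilde Q_n-Q_n)(\zeta)+\theta_{n+1}(\zeta^{d_n})$. Therefore the injective maps $\Phi_n=(\psi_n+\theta_n\circ\phi_n,\ \phi_n)$ on $U_n$ satisfy
\begin{equation}\label{model}
\Phi_{n+1}\circ H_n=T_n\circ\Phi_n,\qquad T_n(z,\zeta)=\left(\frac{\delta_n}{d_n}z+Q_n(\zeta),\ \zeta^{d_n}\right).
\end{equation}
For $R_1$ large, the set $B=\{(z,\zeta):|\zeta|>R_1,\ |z|<|\zeta|^2/8\}$ satisfies $B\subset\Phi_n(U_n)$ and $T_n(B)\subset B$ for all $n\geq 0$.

\medskip
\no
{\it The universal covering}: For $n\geq0$ let
\[
E_n=\{kD_n:\ 1\leq k\leq d_n+1,\ q_{n,k}\neq0\},\qquad E=\bigcup_{n\geq0}E_n.
\]
By (\ref{Q}), the elements of $E_n$ are divisible by $D_n$ and not by $D_{n+1}$. Hence {\it the sets $E_n$ are pairwise disjoint}, and we can define $\sigma:\Q\to\C$ by
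\begin{equation}\label{sigma}
\sigma(kD_n)=\frac{q_{n,k}}{A_{n+1}}\qquad(n\geq0,\ 1\leq k\leq d_n+1,\ k\neq d_n)
\end{equation}
and $\sigma=0$ elsewhere. Its support is $E$. For $\nu\in E_n$ we have $\nu\geq2^n$ and $\log|\sigma(\nu)|=O(n+1)$. Thus
\begin{equation}\label{growth}
|\sigma(\nu)|e^{\nu c}\to\infty\quad\text{as }\nu\to\infty\text{ in }E,\text{ for every }c>0.
\end{equation}
For $t\in\Lambda$ put
\begin{equation}\label{deck}
\Delta_t(w)=\sum_{\nu\in E}\sigma(\nu)e^{\nu w}\bigl(1-e^{2\pi i\nu t}\bigr),\qquad
\gamma_t(z,w)=(z+\Delta_t(w),\,w+2\pi it).
\end{equation}
Only finitely many terms of the sum are nonzero, and $t\mapsto\gamma_t$ is a free action of $\Lambda$ on $\C\times\HH$.

\begin{prop}\label{cover}
There is a holomorphic covering map $\Pi:\C\times\HH\to I_H^+$ whose fibers are the orbits of this action, such that
\begin{equation}\label{forms}
G_H^+\circ\Pi=\re w,\qquad \Pi^*(dx\wedge dy)=dz\wedge dw.
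\end{equation}
Moreover, locally uniformly as $n\to\infty$,
\begin{equation}\label{asym}
x_n\circ\Pi=e^{D_nw}(1+o(1)),\qquad \partial_z(x_n\circ\Pi)=A_{n+1}e^{-D_{n+1}w}(1+o(1)).
\end{equation}
\end{prop}
\begin{proof}
For $(z,w)\in\C\times\HH$ let $(z_n,\zeta_n)=T_{n-1}\circ\cdots\circ T_0(z,e^w)$, that is,
\begin{equation}\label{zn}
z_n=A_n\Bigl(z+\sum_{j=0}^{n-1}A_{j+1}^{-1}Q_j(e^{D_jw})\Bigr),\qquad \zeta_n=e^{D_nw}.
\end{equation}
On a compact set we have $|z_n|\leq C^{n+1}|\zeta_n|^{3/2}$ for some $C$, so $(z_n,\zeta_n)\in B$ for large $n$. Define
\[
\Pi(z,w)=(H^{[n]})^{-1}\circ\Phi_n^{-1}(z_n,\zeta_n)\in I_H^+
\]
for any $n$ with $(z_n,\zeta_n)\in B$. By (\ref{model}) the choice of $n$ does not matter. We have
\[
\Pi^*(dx\wedge dy)=(\delta_0\cdots\delta_{n-1})^{-1}\,dz_n\wedge d\zeta_n/\zeta_n=dz\wedge dw,
\]
so $\Pi$ is a local biholomorphism. For large $n$,
\[
x_n\circ\Pi=\zeta_n+O(1),\qquad z_{n+1}=\Psi_{n+1}(x_n\circ\Pi,\zeta_{n+1})+\theta_{n+1}(\zeta_{n+1}).
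\]
The first relation gives the first half of (\ref{asym}), and with it $G_H^+\circ\Pi=\re w$. Differentiating the second relation in $z$ and using (\ref{Y}) gives the other half of (\ref{asym}).

At a point of $I_H^+$ we have $(x_{n-1},x_n)\in U_n$ and $|x_{n-1}|^2\leq2|x_n|$ for large $n$, and $x_n\to\infty$. By (\ref{Psi}), $\Phi_n(x_{n-1},x_n)\in B$ for large $n$. As $(z,w)\mapsto(z_n,\zeta_n)$ maps onto $\C\times\{|\zeta|>1\}$, the map $\Pi$ is surjective. Two points have the same image under $\Pi$ if and only if they have the same $(z_n,\zeta_n)$ for large $n$. By (\ref{zn}), this means that they differ by some $\gamma_t$. Finally, if $\Pi$ is injective on an open set $O$, then $\Pi^{-1}(\Pi(O))$ is the disjoint union of the sets $\gamma_t(O)$. So $\Pi$ is a covering.
\end{proof}

By (\ref{forms}), $\Pi^*(2\partial G_H^+)=dw$, and $\Pi$ sends $\partial/\partial z$ to the vector field (\ref{field}). Hence
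\[
\tau_a(\Pi(z,w))=\Pi(z+a,w).
\]
The leaves are the injective images of the lines $\C\times\{w\}$. Each is dense in its level set because $\Lambda$ is dense in $\mathbb R$. A {\it shell} is a set $\{c_1<G_H^+<c_2\}$ with $0\leq c_1<c_2\leq\infty$; by (\ref{forms}) it is connected.

For $a\neq0$ the map $\tau_a$ does not extend to an automorphism of $\C^2$ (\cite[Theorem 4.1]{BV}). We need a slightly stronger fact.

\begin{lem}\label{noext}
If the first coordinate of $\tau_a(0,y)$ agrees for large $|y|$ with an entire function of $y$, then $a=0$.
\end{lem}
\begin{proof}
Let $|y|$ be large and $\zeta=\phi_0(0,y)$. Then $\Phi_0(0,y)=(\theta_0(\zeta),\zeta)$, so $\tau_a(0,y)=\Phi_0^{-1}(\theta_0(\zeta)+a,\zeta)$. The first coordinate $x$ of this point satisfies $\Psi_0(x,\zeta)=a$, and so $|x|\leq2|a|/|\zeta|$ by (\ref{Psi}). By Liouville's theorem $x\equiv0$, whence $a=0$.
\end{proof}

\section{A sketch of the proof of the main theorem}
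\no
As in \cite{Bousch}, \cite{BRT} and \cite{Pal}, we lift the given map and compare deck transformations. We use the universal covering, where every map lifts. The action on fundamental groups is multiplication by a rational number $r$, about which nothing is assumed. This matters even for biholomorphisms, since $\Z[1/d]$ has units other than $\pm d^k$ when $d$ is not prime.

By (\ref{deck}), the deck group is encoded in the divergent series $\sum\sigma(\nu)e^{\nu w}$. In Section 4 we take Fourier coefficients along a vertical line in $\HH$. They show that, after a substitution $w\mapsto rw+b$, the series of $H$ and $F$ have the same large exponents and asymptotically proportional coefficients. In Section 5 we recover the factors of $H$ from the tail of its series. The degrees $d_n$ are the indices in the chain of groups generated by the tails of $E$. The Jacobians and the polynomials are then read off from the disjoint blocks $E_n$. A comparable separation of the factors, in the normal form of the germ of $H$ at infinity, underlies \cite{Bacher}.

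For Theorem \ref{short} we have to prove that $f$ has finite fibers on leaves. This is done in Section 6, by applying the argument principle to the Jacobian determinants of the maps $(x_j^F\circ f,\,x_n)$.

\section{Relation between $\sigma$ and $\sigma^F$}
\no
{\it Lifts}: Let $f$ be a map with values in $I_F^+$ which is either holomorphic on a shell, or continuous on a level set $\{G_H^+=c\}$, $c>0$, and holomorphic along the leaves. The preimage under $\Pi$ of its domain is $\C\times S$, where $S$ is a vertical strip, half-plane or line. This set is simply connected, so $f\circ\Pi=\Pi^F\circ\tilde f$ for a continuous map $\tilde f:\C\times S\to\C\times\HH$. The lift $\tilde f$ is holomorphic in the first case, and holomorphic in $z$ in the second.

\begin{lem}\label{lift}
We have $\tilde f(z,w)=(g(z,w),\,rw+b)$, where $b\in\C$, $r\in\Q$, $r\Lambda\subset\Lambda^F$, and
\begin{equation}\label{equiv}
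g\circ\gamma_t(z,w)=g(z,w)+\Delta^F_{rt}(rw+b)\qquad(t\in\Lambda).
\end{equation}
In particular, for $k\geq1$ the continuous function $\partial_z^kg$ is invariant under all $\gamma_t$.
\end{lem}
\begin{proof}
By uniqueness of lifts, $\tilde f\circ\gamma_t=\gamma^F_{t'}\circ\tilde f$, where $t\mapsto t'$ is a homomorphism $\Lambda\to\Lambda^F$. Both groups lie in $\Q$, so $t'=rt$ for some $r\in\Q$. The second component of $\tilde f$ has values in $\HH$, so by Liouville's theorem it is a function $v(w)$ of $w$ alone. Now $v(w)-rw$ is invariant under translation by $2\pi i\Lambda$. It is therefore constant on vertical lines, and so it is constant in both cases. Comparing first components gives (\ref{equiv}). The derivatives $\partial_z^kg$ are continuous by Cauchy's formula.
\end{proof}

\no
{\it Fourier coefficients}: The comparison of $\sigma$ and $\sigma^F$ rests on the following observation.

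\begin{lem}\label{fourier}
Let $u$ be continuous on the line $\re w=c$, let $N\geq1$ be an integer, and let $\chi$ be a function on $N^{-1}\Z\setminus\{0\}$. Suppose that for every $t\in\Lambda$
\[
u(w+2\pi it)-u(w)=\sum_\nu\chi(\nu)e^{\nu w}\bigl(e^{2\pi i\nu t}-1\bigr),
\]
with finitely many nonzero terms on the right. Then $|\chi(\nu)|e^{\nu c}$ is bounded.
\end{lem}
\begin{proof}
Taking $t=N$ shows that $u$ has period $2\pi iN$. Let $\hat u(\nu)$ be the mean of $u(w)e^{-\nu w}$ over a period, so that $|\hat u(\nu)|e^{\nu c}\leq\sup|u|$. The hypothesis gives $(\hat u(\nu)-\chi(\nu))(e^{2\pi i\nu t}-1)=0$ for all $t\in\Lambda$. For $\nu\neq0$ there is $t\in\Lambda$ with $\nu t\notin\Z$. Hence $\chi(\nu)=\hat u(\nu)$.
\end{proof}

\begin{prop}\label{tails}
Let $f$ be as in Theorem \ref{level}, with a lift as in Lemma \ref{lift}. Then $g(z,w)=\beta z+u(w)$ with $\beta\in\C\setminus\{0\}$ and $u$ continuous. Moreover $r>0$, the sets $E$ and $rE^F$ differ by a finite set, and
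\begin{equation}\label{ratio}
\frac{\sigma^F(\nu/r)\,e^{\nu b/r}}{\beta\,\sigma(\nu)}\to1\qquad\text{as }\nu\to\infty\text{ in }E.
\end{equation}
\end{prop}
\begin{proof}
For some $w_0$ the entire function $g(\cdot,w_0)$ has finite fibers. By Picard's theorem it is a polynomial, of some degree $k\geq1$. So $\partial_z^kg$ equals a constant $\beta\neq0$ on $\C\times\{w_0\}$. By invariance the same holds on the dense set $\C\times(w_0+2\pi i\Lambda)$, and hence everywhere. Thus $\partial_z^{k-1}g=\beta z+u(w)$ with $u$ continuous.

Put $\sigma^*(\nu)=\sigma^F(\nu/r)e^{\nu b/r}$ if $k=1$ and $r\neq0$, and put $\sigma^*=0$ otherwise. Differentiating (\ref{equiv}) $k-1$ times in $z$ and using (\ref{deck}), we get in all cases
\begin{equation}\label{cob}
u(w+2\pi it)-u(w)=\sum_{\nu}\bigl(\beta\sigma(\nu)-\sigma^*(\nu)\bigr)e^{\nu w}\bigl(e^{2\pi i\nu t}-1\bigr).
\end{equation}
Lemma \ref{fourier}, with $N$ a denominator of $r$, shows that
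\begin{equation}\label{bounded}
\sup_\nu|\beta\sigma(\nu)-\sigma^*(\nu)|\,e^{\nu c}<\infty.
\end{equation}
By (\ref{growth}) it follows that $\sigma^*(\nu)/(\beta\sigma(\nu))\to1$ along $E$. This forces $k=1$ and $r>0$, gives (\ref{ratio}), and shows that $E\setminus rE^F$ is finite.

Since $rw+b\in\HH$, the number $c^*=rc+\re b$ is positive. By (\ref{growth}) for $F$, the quantity $|\sigma^*(r\mu)|e^{r\mu c}=|\sigma^F(\mu)|e^{\mu c^*}$ tends to infinity as $\mu\to\infty$ in $E^F$. So (\ref{bounded}) shows that $rE^F\setminus E$ is finite too.
\end{proof}

\section{Relation between the factors of $H$ and $F$}
\no
{\it The degrees}: Write $\langle X\rangle$ for the additive group generated by $X\subset\Q$. For $\nu\in E$ let
\[
\iota(\nu)=\bigl[\langle E\cap[\nu,\infty)\rangle:\langle E\cap(\nu,\infty)\rangle\bigr].
\]
This is the order of $\nu$ modulo $\langle E\cap(\nu,\infty)\rangle$. Let $\ell_n=D_n+D_{n+1}$ be the largest element of $E_n$. The sequence $(\ell_n)$ is strictly increasing.

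\begin{lem}\label{index}
We have $\iota(\ell_n)=d_n$ for $n\geq1$, and $\iota(\nu)=1$ for all other $\nu\in E$ with $\nu>\ell_0$.
\end{lem}
\begin{proof}
An element of $E$ larger than $\ell_n$ lies in some $E_j$ with $j>n$, so it is divisible by $D_{n+1}$. The order of $\ell_n$ modulo $D_{n+1}\Z$ is $d_n$. Hence $\iota(\ell_n)\geq d_n$.

Since $E_{j+m}=dE_j$, the same remark shows that $E\cap(\ell_{n+m},\infty)=d\cdot(E\cap(\ell_n,\infty))$. So $\langle E\cap(\ell_{n+m},\infty)\rangle$ has index $d$ in the infinite cyclic group $\langle E\cap(\ell_n,\infty)\rangle$. In other words, for every $n\geq0$,
\[
\prod_{\nu\in E,\ \ell_n<\nu\leq\ell_{n+m}}\iota(\nu)=d .
\]
The terms $\nu=\ell_{n+1},\dots,\ell_{n+m}$ already contribute at least $d_{n+1}\cdots d_{n+m}=d$. The lemma follows.
\end{proof}

\no
{\it The Jacobians and the polynomials}: As in \cite{Pal}, we use the fact that an orbit can converge to a repelling fixed point only by landing on it. We need it in this form:
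\begin{itemize}
\item[$(*)$] if $K\geq2$ is an integer, $\xi_{j+1}=\xi_j^K$ and $\xi_j\to\xi\neq0$, then $\xi^{K-1}=1$ and $\xi_j=\xi$ for large $j$.
\end{itemize}

\begin{prop}\label{factors}
In the situation of Proposition \ref{tails}, there are $s\in\Z$ and a periodic sequence $(\alpha_n)_{n\in\Z}$ of roots of unity which satisfy (\ref{relation}), and such that
\begin{equation}\label{match}
D_n=rD^F_{n+s},\qquad\alpha_n=\exp\bigl(D^F_{n+s}\,b\bigr)\qquad\text{for all large }n.
\end{equation}
\end{prop}
\begin{proof}
Since $E$ and $rE^F$ differ by a finite set, $\iota(\nu)=\iota^F(\nu/r)$ for large $\nu\in E$. By Lemma \ref{index} there is $s\in\Z$ with $\ell_n=r\ell^F_{n+s}$ and $d_n=d^F_{n+s}$ for large $n$. Dividing by $d_n+1$ gives $D_n=rD^F_{n+s}$. For large $n$ define $\alpha_n$ by (\ref{match}), so that $\alpha_{n+1}=\alpha_n^{d_n}$.

By (\ref{sigma}), for large $n$ and $1\leq k\leq d_n+1$ we have $q_{n,k}=0$ if and only if $q^F_{n+s,k}=0$. For the nonzero coefficients, (\ref{ratio}) reads
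\begin{equation}\label{lim1}
\frac{q^F_{n+s,k}}{q_{n,k}}\,\alpha_n^k\,\frac{A_{n+1}}{\beta A^F_{n+s+1}}\to1\qquad(n\to\infty).
\end{equation}
For $k=d_n+1$ this says that $\kappa_n=\alpha_n\alpha_{n+1}A_{n+1}/(\beta A^F_{n+s+1})$ tends to $1$. Forming $\kappa_n/\kappa_{n-1}$, and dividing (\ref{lim1}) by $\kappa_n$, we obtain
\begin{equation}\label{lim2}
\frac{\alpha_{n+1}}{\alpha_{n-1}}\cdot\frac{\delta_n}{\delta^F_{n+s}}\to1,\qquad
\frac{q^F_{n+s,k}}{q_{n,k}}\,\alpha_n^{k-d_n-1}\to1 .
\end{equation}

Let $M$ be a common multiple of $m$ and $m^F$. Fix a large $n$ and put
\[
\xi_j=\frac{\alpha_{n+jM+1}}{\alpha_{n+jM-1}}=\alpha_{n+jM-1}^{\,d_{n-1}d_n-1}.
\]
Then $\xi_{j+1}=\xi_j^K$ with $K=d^{M/m}$, and $\xi_j\to\delta^F_{n+s}/\delta_n$. By $(*)$, $\xi_j$ is a root of unity for large $j$, and hence so is $\alpha_{n+jM-1}$. From that index on, all the $\alpha$'s lie in one finite group. The pair $(\alpha_n,\ n\bmod M)$ determines the next such pair, so $(\alpha_n)$ is eventually periodic, with a period divisible by $M$.

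The expressions in (\ref{lim2}) therefore take finitely many values, and so they equal $1$ for large $n$. The first gives the second relation in (\ref{relation}). The second says that $Q^F_{n+s}(\alpha_n\zeta)-\alpha_n^{d_n+1}Q_n(\zeta)$ is constant, and Lemma \ref{Qtop} gives the first relation in (\ref{relation}). Finally, extend the periodic tail of $(\alpha_n)$ to a periodic sequence indexed by $\Z$. By periodicity (\ref{relation}) holds for all $n$.
\end{proof}

\begin{lem}\label{conj}
Let $s$ and $(\alpha_n)$ be as in Theorem \ref{main}{\rm(iv)}, and let $N\geq 1$ be a period of $(\alpha_n)$ divisible by $m$ and $m^F$. Put $L_n(x,y)=(\alpha_{n-1}x,\alpha_ny)$ and
\begin{equation}\label{P}
P=(F^{[s]})^{-1}\circ L_0 .
\end{equation}
Then $P\circ H^{N/m}=F^{N/m^F}\circ P$, and $x^F_{n+s}\circ P=\alpha_nx_n$ for all $n\geq0$.
\end{lem}
\begin{proof}
The relations (\ref{relation}) say that $F_{n+s}\circ L_n=L_{n+1}\circ H_n$. By induction $F^{[n+s]}\circ P=L_n\circ H^{[n]}$ for $n\geq0$, which gives the second assertion. For $n=N$ this identity reads $F^{[s]}\circ F^{N/m^F}\circ P=L_0\circ H^{N/m}$, which is the first.
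\end{proof}

\section{Maps defined across the non-escaping set}
\no
{\it Vertical lines}: Let $L=\{x=x_0\}$ and $\rho>0$. The set $L\cap\{G_H^+<\rho\}$ is bounded. By Sard's theorem, almost every $\rho$ is a regular value of $G_H^+$ on $L\cap I_H^+$. For such $\rho$ the set $\Gamma=L\cap\{G_H^+=\rho\}$ is a finite union of smooth closed curves, which we orient as the boundary of $L\cap\{G_H^+<\rho\}$. We call $\Gamma$ a {\it vertical cycle}. The form $2\partial G_H^+$ is closed on $I_H^+$ and equals $d\phi_0/\phi_0$ on $V$. Comparing $\Gamma$ with a large circle in $L$, we get
\begin{equation}\label{period}
\int_\Gamma2\partial G_H^+=2\pi i .
\end{equation}
For a continuous function without zeros on $\Gamma$, we write $\wind_\Gamma$ for its total winding number about $0$ along $\Gamma$.

\begin{prop}\label{across}
Let $f:\Omega_{H,c}\to\C^2$ be a nondegenerate holomorphic map which sends the shell $\Sigma=\{c_1<G_H^+<c\}$ into $I_F^+$. Then $f$ is injective on each leaf in $\Sigma$.
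\end{prop}
\begin{proof}
Let $(g,rw+b)$ be a lift of $f|_\Sigma$. By Lemma \ref{lift}, $\partial_zg=h\circ\Pi$ for a holomorphic function $h$ on $\Sigma$. It suffices to show that $h$ is a nonzero constant on each leaf, for then each $g(\cdot,w)$ is affine and injective.

By (\ref{forms}), the Jacobian determinant of $f$ on $\Sigma$ is $rh$. If it vanished on $\Sigma$, it would vanish on $\Omega_{H,c}$ by the maximum principle on vertical lines. So $r\neq0$ and $h\not\equiv0$. The plurisubharmonic function $G_F^+\circ f$ equals $rG_H^+ +\re b$ on $\Sigma$, so the same maximum principle gives $r>0$.

\medskip
\no
{\it Step 1.} Put $f_j=x_j^F\circ f$ and $\nu_j=rD_j^F$. For large $j$ define $n=n(j)$ by $D_n\leq\frac32\nu_j<D_{n+1}$. Since $\nu_{j+1}\geq2\nu_j$,
\begin{equation}\label{gap}
D_n-\nu_{j+1}\leq-\nu_j/2,\qquad \nu_j-D_{n+1}\leq-\nu_j/2 .
\end{equation}
Let $J_j$ be the Jacobian determinant of the map $(f_j,x_n)$. It is holomorphic on all of $\Omega_{H,c}$.

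On $\Sigma$ we compute $J_j$ in the coordinates $(z,w)$, omitting $\Pi$ from the notation. The sign $\sim$ means equality up to a factor which tends to $1$ locally uniformly as $j\to\infty$. By (\ref{asym}) for $H$ and for $F$,
\begin{equation}\label{sizes}
x_n\sim e^{D_nw},\qquad f_j\sim e^{\nu_jw+D_j^Fb},\qquad
\partial_zx_n\sim\frac{A_{n+1}}{x_{n+1}},\qquad \partial_zf_j\sim\frac{A^F_{j+1}\,h}{f_{j+1}} .
\end{equation}
The first two relations and the Cauchy estimates give $\partial_wx_n\sim D_nx_n$ and $\partial_wf_j\sim\nu_jf_j$. By (\ref{forms}), $J_j=\partial_zf_j\,\partial_wx_n-\partial_wf_j\,\partial_zx_n$. Hence, locally uniformly on $\Sigma$,
\begin{equation}\label{J}
J_j=h\,\mathcal M_j\,(1+o(1))-\mathcal N_j\,(1+o(1)),
\end{equation}
where
\[
\mathcal M_j=A^F_{j+1}D_n\frac{x_n}{f_{j+1}},\qquad \mathcal N_j=A_{n+1}\nu_j\frac{f_j}{x_{n+1}} .
\]
On a given compact subset of $\Sigma$, these two functions have neither zeros nor poles when $j$ is large.

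\medskip
\no
{\it Step 2.} We claim that no subsequence of $J_j/\mathcal M_j$ or of $J_j/\mathcal N_j$ converges locally uniformly, on a shell $\Sigma'\subset\Sigma$, to a holomorphic function $\eta\not\equiv0$.

Suppose otherwise. The zero set of $\eta$ has countably many irreducible components, so it meets some vertical line in an at most countable set. Hence there is a vertical cycle $\Gamma\subset\Sigma'$ on which $\eta$ has no zero. By (\ref{period}), the increments of $w$ along lifts of the components of $\Gamma$ add up to $2\pi i$. So (\ref{sizes}) gives
\[
\wind_\Gamma\mathcal M_j=D_n-\nu_{j+1}+o(1),\qquad\wind_\Gamma\mathcal N_j=\nu_j-D_{n+1}+o(1).
\]
Both tend to $-\infty$ by (\ref{gap}). For large $j$ in the subsequence, $J_j$ has no zero on $\Gamma$, and $\wind_\Gamma J_j$ differs from one of these two numbers by the fixed integer $\wind_\Gamma\eta$. So $\wind_\Gamma J_j$ is eventually negative. But $\Gamma$ bounds a region of a vertical line on whose closure $J_j$ is holomorphic. This contradicts the argument principle, and the claim is proved.

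\medskip
\no
{\it Step 3.} By (\ref{sizes}), $\log|\mathcal M_j/\mathcal N_j|=\lambda_j\circ G_H^+ +o(1)$ locally uniformly on $\Sigma$, where $\lambda_j$ is a real affine function of one variable.

Suppose that the coefficients of $\lambda_j$ are unbounded. Along a subsequence, $\lambda_j$ then tends uniformly to $+\infty$, or uniformly to $-\infty$, on some open subinterval of $(c_1,c)$. On the corresponding shell, (\ref{J}) gives $J_j/\mathcal M_j\to h$ in the first case and $J_j/\mathcal N_j\to-1$ in the second. Both are excluded by Step 2.

So along a subsequence $\lambda_j$ converges to an affine function $\lambda$. By Montel's theorem we may also assume that $\mathcal M_j/\mathcal N_j$ converges locally uniformly on $\Sigma$ to a holomorphic function $\kappa$, with $|\kappa|=\exp(\lambda\circ G_H^+)$. Then $J_j/\mathcal N_j\to h\kappa-1$, and Step 2 forces $h\kappa\equiv1$. Thus $|h|=\exp(-\lambda\circ G_H^+)$ is a positive constant on each leaf, and so $h$ is a nonzero constant on each leaf.
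\end{proof}

\section{Proofs of the theorems}
\no
{\it Proof of Theorem \ref{level}:} Let $s$ and $(\alpha_n)$ be given by Proposition \ref{factors}, and let $P\in\mathcal P(H,F)$ be the map (\ref{P}). The map $f_0=P^{-1}\circ f$ satisfies the hypotheses of the theorem with $F=H$. Let $(g_0,v_0(w))$ be a lift of it. By Lemma \ref{conj}, (\ref{asym}) and (\ref{match}),
\[
x_n\circ f_0\circ\Pi=\alpha_n^{-1}\,x^F_{n+s}\circ f\circ\Pi=\alpha_n^{-1}e^{D^F_{n+s}(rw+b)}(1+o(1))=e^{D_nw}(1+o(1)).
\]
The left side also equals $e^{D_nv_0(w)}(1+o(1))$. Hence $\exp(d^j(v_0(w)-w))\to1$ as $j\to\infty$, and $(*)$ shows that $v_0(w)-w\in2\pi i\Lambda$ for each $w$. By continuity this difference is constant. After composing the lift with a deck transformation, we have $v_0(w)=w$.

Now apply Proposition \ref{tails} to $f_0$, with $r=1$ and $b=0$. We get $g_0=\beta z+u(w)$, and (\ref{ratio}) gives $\beta=1$. By (\ref{cob}), $u$ is invariant under $2\pi i\Lambda$, so it is a constant $a$. Thus $f_0=\tau_a$ and $f=P\circ\tau_a$.

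Suppose that also $f=P'\circ\tau_{a'}$. The level set is a real hypersurface in the connected open set $I_H^+$, so the identity $\tau_{a-a'}=P^{-1}\circ P'$ holds on $I_H^+$. Lemma \ref{noext} gives $a=a'$, and then $P=P'$. \qed

\medskip
\no
Applying this to an element of $\mathcal P(H,F)$ and using uniqueness, we see that {\it $\mathcal P(H,F)$ consists exactly of the maps} (\ref{P}).

\medskip
\no
{\it Proof of Theorem \ref{main}:} Lemma \ref{conj} gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i)$\Rightarrow$(ii) is clear. Let $f$ be as in (ii). Its restriction to $\{G_H^+=1\}$ satisfies the hypotheses of Theorem \ref{level}. So (iv) holds by Proposition \ref{factors}, and $f=P\circ\tau_a$ on this hypersurface for a unique pair $(P,a)$. By the identity principle the equality holds on $I_H^+$. Finally, the fibers of a proper holomorphic map are compact analytic subsets of a domain in $\C^2$, and hence are finite. \qed

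\medskip
\no
{\it Proof of Theorem \ref{single}:} Here the factors do not depend on $n$, so $s$ plays no role in (\ref{relation}). Suppose that $(\alpha_n)$ satisfies (\ref{relation}), and put $\alpha=\alpha_{-1}$. Comparing leading terms shows that the degrees agree and that $\alpha_{n+1}=\alpha_n^d$. The second relation for $n=0,1$ gives $\delta_F/\delta_H=\alpha^{d^2-1}=\alpha^{d(d^2-1)}$, and so $\alpha^{(d-1)(d^2-1)}=1$. The first relation for $n=-1,0$ gives $p_F(\alpha y)=\alpha^dp_H(y)$ and
\[
\alpha^dp_H(\alpha^{d-1}y)=p_F(\alpha^dy)=\alpha^{d^2}p_H(y).
\]
These are the stated conditions.

Conversely, let $\alpha$ satisfy these conditions, and put $\alpha_n=\alpha^{d^{n+1}}$ for $n\geq-1$. The integer $(d^{2d-2}-1)/(d^2-1)=\sum_{i=0}^{d-2}d^{2i}$ is divisible by $d-1$. So the sequence has period $2d-2$, and we extend it periodically to $\Z$. Each $\alpha_n$ equals $\alpha\epsilon$, where $\epsilon$ is a power of $\alpha^{d-1}$. Hence
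\[
p_F(\alpha_ny)=\alpha^dp_H(\epsilon y)=\alpha_n^dp_H(y),\qquad \alpha_n^{d^2-1}=\alpha^{d^2-1}=\delta_F/\delta_H,
\]
which is (\ref{relation}). The maps (\ref{P}) are therefore the maps $F^{-s}\circ L^\alpha$. The remaining assertions follow from Lemma \ref{conj} and Theorem \ref{main}. \qed

\begin{rem}\label{compare}
The condition $p_F(\alpha y)=\alpha^dp_H(y)$ is the relation $\beta p_H(y)=\alpha p_F(\alpha y)$, $\beta=\alpha^{d+1}$, of \cite[Theorem 1.1]{Pal}. The conditions of that theorem are not sufficient. Let $\omega=e^{2\pi i/3}$. The maps $(y,y^2+1-x)$ and $(y,y^2+\omega-x)$ satisfy them with $\alpha=\omega^2$, but violate the last condition in Theorem \ref{single}.

Also, the condition $\beta^{d-1}=1$ stated in the arXiv version of \cite{Pal} has to be replaced by $\beta^{d-1}=\delta_F/\delta_H$ when the Jacobians differ. Indeed, the maps
\[
H(x,y)=(y,\,y^4+y-x),\qquad F(x,y)=(y,\,y^4+\omega y-\omega^2x)
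\]
satisfy the conditions of Theorem \ref{single} with $\alpha=e^{2\pi i/9}$. But any nonzero $\alpha$ with $p_F(\alpha y)=\alpha^4p_H(y)$ has $\alpha^3=\omega$, so that $\beta^3=\alpha^{15}=\omega^2$. This does not affect the conclusion $F=A_1\circ H\circ A_2$ of \cite{Pal}.
\end{rem}

\no
{\it Proof of Corollary \ref{aut}:} By Theorem \ref{main}, every automorphism is uniquely of the form $P\circ\tau_a$. By Proposition \ref{tails}, over a level set $P$ has a lift $(\beta z+u(w),rw+b)$. So $P\circ\tau_a=\tau_{\beta a}\circ P$ on that level set, and hence on $I_H^+$. Thus the flow is a normal subgroup, which proves the first assertion. For a H\'enon map and $F=H$, the conditions of Theorem \ref{single} reduce to $\alpha^{d^2-1}=1$ and $p_H(\alpha y)=\alpha^dp_H(y)$, that is, to $\alpha^e=1$. Since $H\circ L^\alpha=L^{\alpha^d}\circ H$ and $H$ has infinite order, $\mathcal P(H,H)\cong\Z/e\Z\rtimes\Z$. \qed

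\medskip
\no
{\it Proof of Theorem \ref{short}:} Assume (a). By Proposition \ref{across}, Theorem \ref{level} and the identity principle, $f=P\circ\tau_a$ on the shell $\{c_1<G_H^+<c\}$. The maps $P^{-1}\circ f$ on $\{G_H^+<c\}$ and $\tau_a$ on $\{G_H^+>c_1\}$ therefore glue to an entire map. By Lemma \ref{noext}, $a=0$. So this entire map is the identity, and $f=P$.

Assume (b). The function $G_F^+\circ f$ is bounded and plurisubharmonic. It is therefore constant on each leaf in $\Omega_{H,c}$, and by density on each level set $\{G_H^+=\rho\}$ with $0<\rho<c$. Choose a point $q$ with $f(q)\in I_F^+$, and put $c_1=G_H^+(q)$. By the maximum principle on the vertical line through $q$, the value of $G_F^+\circ f$ on $\{G_H^+=\rho\}$ is at least $G_F^+(f(q))>0$ whenever $c_1<\rho<c$. So (a) holds.

A proper holomorphic map between domains in $\C^2$ is nondegenerate and surjective. So a proper map between the Short $\C^2$'s satisfies (b). An entire map sending $I_H^+$ into $I_F^+$ satisfies (a) with $c_1=0$ and $c=\infty$. \qed

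\medskip
\no
It remains to show that nondegeneracy alone is not enough in Theorem \ref{main}.

\begin{prop}\label{flexible}
A nondegenerate holomorphic map $I_H^+\to I_F^+$ exists if and only if every prime factor of $\deg H$ divides $\deg F$.
\end{prop}
\begin{proof}
A lift $(g,rw+b)$ has Jacobian determinant $r\,\partial_zg$. So for a nondegenerate map $r\neq0$, and the inclusion $r\Lambda\subset\Lambda^F$ gives the condition on the primes.

Conversely, suppose that $\Lambda\subset\Lambda^F$. Let $t\in\Lambda$ act on $(\C\times\HH)\times\C$ by $(z,w,\xi)\mapsto(\gamma_t(z,w),\,\xi+\Delta_t^F(w))$. The quotient is a holomorphic principal $(\C,+)$-bundle over $I_H^+$. The base is Stein, since $|x|^2+|y|^2+1/G_H^+$ is a strictly plurisubharmonic exhaustion. Hence $H^1(I_H^+,\mathcal O)=0$ and the bundle has a holomorphic section. Such a section is a holomorphic function $g$ on $\C\times\HH$ with $g\circ\gamma_t=g+\Delta_t^F(w)$. Adding $x\circ\Pi$ or $y\circ\Pi$ to $g$ if necessary, we may assume that $\partial_zg\not\equiv0$. Then $(g,w)$ descends to a nondegenerate map $I_H^+\to I_F^+$.
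\end{proof}

\no
Our arguments use a whole level set of the Green's function. We do not know whether a local statement holds near the boundary of the escaping set.

\medskip
\no
{\it Question: Let $f$ be an injective holomorphic map on a ball centered at a point of $\partial I_H^+$, such that $G_F^+\circ f=rG_H^+$ for some $r>0$. Is $f$ the restriction of an element of $\mathcal P(H,F)$?}

\end{document}
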